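# Regularity of deterministic pushdown automata with atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stearns proved in 1967 that one can decide whether a deterministic pushdown automaton recognises a regular language. We settle the corresponding question for infinite alphabets, where letters, states and stack symbols carry atoms, and a language is regular if a deterministic register automaton recognises it. We show that the problem is undecidable over every oligomorphic structure of atoms, already for one-turn automata with two registers. Over equality atoms it becomes decidable if the pushdown automaton has no ε-moves, or if the number of registers of the finite automaton is prescribed. Our reduction also shows that determinisability is undecidable for unambiguous register automata with two registers and for unambiguous timed automata with two clocks.

## 1 Introduction

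**Context.** The regularity problem asks whether a given automaton can be replaced by a finite one. For deterministic pushdown automata (DPDA) over a finite alphabet it was solved by Stearns [17], and Valiant [19] improved the complexity. Both proofs use pumping: if the deep part of a stack influences the future, then the language has infinitely many residuals.

Finite and pushdown automata have standard counterparts over infinite alphabets, which store data values in registers and on the stack [12, 5, 4]. Reachability remains decidable, as shown by Murawski, Ramsay and Tzevelekos for data with equality [15], and by Clemente and Lasota for oligomorphic structures with a decidable theory [6]. To our knowledge, it has not been known whether Stearns' theorem carries over too. There is a new obstacle: a language may fail to be regular only because its residuals depend on unboundedly many data values.

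The closest earlier results concern the determinisability of nondeterministic automata. Finkel [9] and Tripakis [18] proved it undecidable for timed automata. Clemente, Lasota and Piórkowski [7] proved it undecidable already with one register or one clock, and decidable in that case when the number of registers or clocks of the deterministic automaton is given. These reductions build an automaton that guesses an error in an encoded computation. They do not apply to DPDA, which cannot guess. Nor do they apply to unambiguous register automata, for which even equivalence is decidable [14, 3].

**Contributions and organization.** In Sec. 2 we recall automata with atoms, and in Sec. 3 we define DPDA and their regularity problem. In Sec. 4 we prove our main result, the undecidability of regularity over all oligomorphic atoms. As usual, atoms align the cells of consecutive configurations of a Turing machine [1, 16]. The difficulty is that a DPDA can check this alignment for only one atom, because the check destroys the stack. Non-regularity then says only that many atoms pass the check, while the rest of the word may be forged. We overcome this with a binary counter which forces the genuine atoms to become adjacent at some point, whatever the forged ones do.

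In Sec. 5 we show that over equality atoms undecidability needs both ε-moves and the absence of a bound on the registers of the finite automaton. In Sec. 6 we apply the reduction to unambiguous register automata and timed automata. We conclude in Sec. 7.

## 2 Preliminaries

**Atoms and definable sets.** Fix a countably infinite structure $\mathbb A$, whose elements are called *atoms*. We assume that it is *oligomorphic*, i.e., its automorphism group has finitely many orbits on each $\mathbb A^n$. The main example is *equality atoms*, a pure set, where every permutation is an automorphism. Another example is $(\mathbb Q,\le)$.

A *definable set* is a finite disjoint union of subsets of powers $\mathbb A^n$, each given by a first-order formula without parameters. Its *dimension* is the largest such $n$. A definable set has finitely many orbits. A relation between definable sets is definable exactly when it is *equivariant*, i.e., invariant under automorphisms. Over equality atoms, an equivariant function $f$ creates no atoms: every atom of $f(x)$ occurs in $x$.

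**Finite automata.** An NFA has a definable alphabet $\Sigma$, definable sets of states, accepting states and transitions, and an initial state containing no atoms. Its *number of registers* is the dimension of its set of states. It is a DFA if the transition relation is a function. It is *unambiguous* if every word has at most one accepting run. It is *without guessing* if every atom in the target of a transition occurs in its source or its letter.

A language is *regular* if a DFA recognises it. Over equality atoms these are the languages of deterministic register automata [12, 4].

**Supports.** Here we assume equality atoms. A set $S$ of atoms *supports* a language $K$ if every permutation fixing $S$ pointwise maps $K$ to itself. A language with a finite support has a least finite support $\operatorname{supp}K$, and $\operatorname{supp}\pi K=\pi(\operatorname{supp}K)$ [10, 4]. Hence, for distinct atoms $a,b$ with $b\notin\operatorname{supp}K$, we have $a\in\operatorname{supp}K$ if, and only if, the transposition $(a\ b)$ changes $K$.

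The *residuals* of an equivariant language $L$ are the languages $u^{-1}L=\{v\mid uv\in L\}$. The atoms of $u$ support $u^{-1}L$. For a finite set $B$ of atoms, let $\Sigma_B$ be the finite set of letters all of whose atoms are in $B$, and let $L_B=L\cap\Sigma_B^*$.

## 3 Deterministic pushdown automata with atoms

A DPDA consists of definable sets $\Sigma$, $\Gamma$, $Q$ of letters, stack symbols and states, a definable set of accepting states, an initial state $q_I$ and an initial stack symbol $\bot$ containing no atoms, and a definable partial function
$$\delta:Q\times\Gamma\times(\Sigma\cup\{\varepsilon\})\to Q\times\Gamma^{\le 2}.$$
If $\delta(q,\gamma,\varepsilon)$ is defined, then $\delta(q,\gamma,\sigma)$ is undefined for all $\sigma\in\Sigma$. A move replaces the top symbol of the stack, which we write on the left. A word is accepted if an accepting state is reached after reading exactly that word, possibly followed by ε-moves.

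The automaton is *real-time* if it has no ε-moves, and *one-turn* if its stack never grows after having shrunk. Its number of registers is the dimension of $Q$. The *regularity problem* asks whether the language of a given DPDA is regular.

**Example 1.** Over equality atoms, consider the words $a_1\cdots a_n\,(?,a)$ with $a\in\{a_1,\dots,a_n\}$. A one-turn DPDA pushes the $a_i$, reads $a$, and searches for it by ε-moves. Every restriction $L_B$ of this language is regular in the classical sense. The language itself is not regular, since the residual of $a_1\cdots a_n$ has least support $\{a_1,\dots,a_n\}$.

Comparison with a *given* DFA is easy, and so regularity is semi-decidable over equality atoms.

**Proposition 1.** *Over equality atoms, DPDA are effectively closed under complement, and it is decidable whether a DPDA and a DFA recognise the same language.*

*Proof.* The ε-computation from state $q$ and one-symbol stack $\gamma$ uses only the atoms of $q$ and $\gamma$, so it is a computation of a classical DPDA. We can thus decide, for each orbit of $Q\times\Gamma$, whether it is infinite and whether it visits an accepting state. With this information the classical complementation [11, Ch. 10] applies: it redirects infinite ε-computations and missing moves to a sink, and otherwise adds only a bottom marker and finite control.

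Taking products with the DFA reduces equivalence to two instances of the following problem: given a definable pushdown system, can a definable set of states be reached from the initial configuration? This is decidable [6]. ∎

## 4 Regularity I: Undecidability

**Theorem 2.** *Over every oligomorphic structure of atoms, the regularity problem is undecidable. This holds already for one-turn DPDA with two registers whose letters and stack symbols carry at most one atom. Over equality atoms the problem is $\Sigma^0_1$-complete.*

Let $M$ be a deterministic Turing machine started on an empty one-way infinite tape. We assume w.l.o.g. that $M$ never moves left of the first cell, and that it visits all cells if it does not halt. We construct a DPDA, using only equality tests, whose language is regular if, and only if, $M$ halts.

**Corridors.** Let $T$ be a finite set of tiles, let $H,I,E\subseteq T^*$ be classical regular languages, and let $V\subseteq T\times T$. A *corridor of width $n$* is a nonempty sequence of words in $H\cap T^n$ such that the first is in $I$, the last is in $E$, and consecutive words are related by $V$ at every position. The following encoding is standard.

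**Proposition 3.** *From $M$ one can compute $T,H,I,E,V$ such that, for all $n\ge0$, there is a corridor of width $n$ if, and only if, $M$ visits cell $n+1$.*

*Proof.* A cell content is a tape symbol, possibly with a state marking the head. A tile is a pair of cell contents, so a word of $n$ tiles is a pair $(c,c')$ of words of length $n$. It belongs to $H$ if $c$ is a non-halting configuration and $c'$ consists of the first $n$ cells of its successor. It belongs to $I$ if $c$ is initial, and to $E$ if $c'$ has no head. We add the empty word to all three languages. Finally, $V$ consists of the pairs $((x,y),(y,z))$. ∎

**Phases.** The alphabet is
$$\Sigma=\big((T\uplus\{1,?\})\times\mathbb A\big)\uplus\{\triangleright,\sharp,+\}.$$
The *label* of a letter is what remains when its atom is erased. Letters with a label in $T$ are called *zeros*, letters with label $1$ are called *ones*, and both are *digits*. A *row* $r$ is a nonempty word of digits, and $\tau(r)\in T^*$ is the sequence of labels of its zeros. The *parent* of a digit is the atom of the nearest zero strictly to its left in its row, or the symbol $\top$ if there is no such zero.

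A *phase* is a word $\triangleright\,r_0\,s_1\,r_1\cdots s_m\,r_m$, with rows $r_t$ and separators $s_t\in\{\sharp,+\}$, such that:

- $r_0$ has only zeros and $r_m$ has only ones;
- $\tau(r_0)\in I$, and $\tau(r_t)\in H$ for every $t$;
- if $s_t=+$, then $r_{t-1}$ has a zero, $r_t$ has a one, $\tau(r_{t-1})\in E$, and $\tau(r_t)\in I$.

Being a phase is a classical regular property of the labels. Intuitively, the rows count in binary, with $+$ marking an increment. Between two increments, the zeros of the counter display a corridor.

An atom $a$ *survives* the phase if it occurs exactly once in every row and, for every $t\ge1$, its digits $d$ in $r_{t-1}$ and $d'$ in $r_t$ make one of the following moves.

- **Copy:** $s_t=\sharp$, and $d,d'$ have the same parent. Moreover, either both are ones, or both are zeros, their labels are related by $V$, and $d$ is the last zero of its row exactly when $d'$ is.
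- **Stay:** $s_t=+$, $d$ is left of the last zero of $r_{t-1}$, and $d'$ is left of the last one of $r_t$. Moreover, they have the same parent, and are both zeros or both ones.
- **Flip:** $s_t=+$, $d$ is the last zero of $r_{t-1}$, $d'$ is the last one of $r_t$, and they have the same parent.
- **Reset:** $s_t=+$, $d$ is right of the last zero of $r_{t-1}$, and $d'$ is right of the last one of $r_t$.

Thus a surviving atom changes from zero to one exactly at flips, and from one to zero exactly at resets. Its parent changes only at resets.

**Example 2.** Writing $0$ for any tile, consider the increment
$$(0,a)(0,b)(1,c)\ +\ (0,a)(1,b)(0,c).$$
Here $a$ stays, $b$ flips and keeps its parent $a$, and $c$ is reset and changes its parent from $b$ to $a$.

Atoms that do not survive are unconstrained: they may appear, disappear and move at will. The next proposition is the core of the proof. It shows that such forged digits give no help to the survivors.

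**Proposition 4.** *Let $k\ge1$.*

1. *If there are corridors of widths $0,\dots,k$, then for any distinct atoms $a_1,\dots,a_k$ there is a phase which they all survive, and in which every row carries exactly $a_1,\dots,a_k$ in this order.*
2. *If $k$ atoms survive a phase, then there is a corridor of width $k$.*

*Proof.* For the first item, count in binary from $0^k$ to $1^k$, attaching $a_i$ to the $i$th bit. For each value of the counter with $n$ zeros, write a corridor of width $n$ on these zeros, separating its rows by $\sharp$. Separate consecutive values by $+$. In an increment from $u01^l$ to $u10^l$, the digits of $u$ stay, the next one flips, and the others are reset.

For the second item, let $R$ be a set of $k$ surviving atoms. By induction on $j=0,\dots,k$, we find distinct $x_1,\dots,x_j\in R$ and indices $\ell\le e$ such that:

- (i) in each of the rows $r_\ell,\dots,r_e$, the first $j$ zeros carry $x_1,\dots,x_j$ in this order;
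- (ii) $r_e$ has no other zero;
- (iii) in $r_\ell$, all atoms of $R$ are zeros.

For $j=0$, take $\ell=0$ and $e=m$. Now let $j<k$, put $x_0=\top$, and let $R'=R\setminus\{x_1,\dots,x_j\}$. Each of $x_1,\dots,x_j$ occurs once per row. Hence, in the rows $r_\ell,\dots,r_e$ and for $0\le i\le j$, a zero has parent $x_i$ exactly when it is the $(i+1)$st zero. Call an index $t\in[\ell,e]$ *good* if $r_t$ has a $(j+1)$st zero and this zero carries an atom of $R'$. We claim:

$(*)$ If $t\in[\ell,e]$ and some $y\in R'$ is a one in $r_t$ with at most $j$ zeros to its left, then there is a good index smaller than $t$.

Indeed, the parent of $y$ in $r_t$ is among $x_0,\dots,x_j$. By (iii), there is a last $t'\in[\ell,t)$ such that $y$ is a zero in $r_{t'}$. The atom $y$ is not reset between $r_{t'}$ and $r_t$, so it has the same parent in both rows. It is therefore among the first $j+1$ zeros of $r_{t'}$. By (i), it is the $(j+1)$st. This proves $(*)$.

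By (ii), the claim applies to $t=e$ and any $y\in R'$, so a good index exists. Let $\ell'$ be the least one, and let $x_{j+1}$ be the atom of the $(j+1)$st zero of $r_{\ell'}$.

We check (iii) for $\ell'$. This is immediate if $\ell'=\ell$. Otherwise $x_{j+1}$ is reset between $r_{\ell'-1}$ and $r_{\ell'}$, since under any other move it would be a zero with parent $x_j$ already in $r_{\ell'-1}$, making $\ell'-1$ good. Thus all ones of $r_{\ell'}$ lie to the left of $x_{j+1}$, and so have at most $j$ zeros to their left. By $(*)$ and the minimality of $\ell'$, none of them carries an atom of $R'$. Together with (i), this gives (iii).

By (ii), $x_{j+1}$ is a one in $r_e$. Let $e'\in[\ell',e)$ be least such that $x_{j+1}$ is a one in $r_{e'+1}$. In the rows $r_{\ell'},\dots,r_{e'}$ it remains a zero with parent $x_j$, which gives (i) for $j+1$. It then flips, so it is the last zero of $r_{e'}$, which gives (ii). This completes the induction.

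For $j=k$ we obtain a row $r_e$ whose zeros carry exactly $x_1,\dots,x_k$. It is followed by $+$, since $x_k$ flips there, so $\tau(r_e)\in E$. Let $f\le e$ be least such that all separators between $r_f$ and $r_e$ are $\sharp$. Then $\tau(r_f)\in I$. A copy preserves being a zero, the parent, and being the last zero. Hence the zeros of each of $r_f,\dots,r_e$ carry exactly $x_1,\dots,x_k$ in this order, and their labels in consecutive rows are related by $V$. So $\tau(r_f),\dots,\tau(r_e)$ is a corridor of width $k$. ∎

Survival of one given atom can be checked deterministically in either direction.

**Proposition 5.** *One can construct two deterministic two-register automata, the forward and the backward checker, with the following behaviour. Started with an atom $a$ in the first register, they read a phase from left to right and from right to left, respectively, and decide whether $a$ survives it. Neither changes the first register.*

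*Proof.* Apart from the equalities between parents, survival is a classical regular property of the sequence of labels with the occurrences of $a$ marked. Finite control checks it in either direction. It remains to compare the parents of $d$ and $d'$ at every separator $s_t$, except when $s_t=+$ and $d$ is right of the last zero of $r_{t-1}$. Call such a separator *exempt*. The value $\top$ is represented in the finite control.

The forward checker reaches $s_t$ with the parent $p$ of $d$ in its second register, and it knows whether $s_t$ is exempt. If so, and also in $r_0$, it starts from $\top$ and loads the atom of each zero it reads before $a$. If not, it keeps $p$ and maintains one bit, saying whether a digit at the current position would have parent $p$. This bit must be true when it reaches $a$.

The backward checker learns the parent of $a$ in a row at the first zero it reads after $a$, or on leaving the row. By then it knows whether the separator to the right of this row, if any, is exempt. If there is such a separator and it is not exempt, the checker compares the parent with its second register. It then stores the parent there. ∎

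*Proof of Theorem 2.* The *leader* of a phase is the atom of its first digit. An atom is *alive* after a sequence of phases $\varphi_1\cdots\varphi_n$ if, for some $i$, it is the leader of $\varphi_i$ and survives all of $\varphi_i,\dots,\varphi_n$. Let
$$L_M=\{\varphi_1\cdots\varphi_n\,(?,a)\mid \text{each }\varphi_i\text{ is a phase, and }a\text{ is alive after }\varphi_1\cdots\varphi_n\}.$$

A DPDA for $L_M$ pushes its input, while checking in finite control that it is a sequence of phases. On reading $(?,a)$ it stores $a$ and pops the phases by ε-moves, running the backward checker on each. It blocks if $a$ fails to survive a phase or if it reaches $\bot$. It enters an accepting state without outgoing moves as soon as it has popped a phase that $a$ both survives and leads. This DPDA has the form required by the theorem.

Suppose that $M$ halts, and let $K$ be the largest width of a corridor. By Proposition 4, at most $K$ atoms survive any phase. A DFA for $L_M$ checks the labels and keeps $K+1$ slots, each of which can run a forward checker. At the first digit of a phase it starts a checker for the leader in the first free slot, unless some slot already holds this atom. At the end of the phase it frees the slots whose atoms did not survive, so at most $K$ remain occupied, and it restarts the others on the next phase. It accepts $(?,a)$ if $a$ occupies a slot. Thus $L_M$ is regular.

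Suppose that $M$ does not halt, so that there are corridors of all widths. Take distinct atoms $a_1,\dots,a_k$. Let $\varphi_i$ be the phase given by Proposition 4 for the sequence $a_i,a_{i-1},\dots,a_1$, and put
$$w_k=\varphi_1\cdots\varphi_k.$$
Exactly $a_1,\dots,a_k$ are alive after $w_k$. Assume that a DFA recognises $L_M$, and for a state $q$ let $N(q)$ be the set of atoms $a$ such that $(?,a)$ is accepted from $q$. By equivariance, $|N(q)|$ depends only on the orbit of $q$. But $|N(q)|=k$ for the state reached by $w_k$, so there are infinitely many orbits of states, a contradiction.

Hence $L_M$ is regular if, and only if, $M$ halts. Membership in $\Sigma^0_1$ over equality atoms follows from Proposition 1. ∎

The same reduction covers the original, nondeterministic model of Kaminski and Francez [12].

**Corollary 6.** *Over equality atoms:*

1. *No computable function of a DPDA with a regular language bounds the least number of registers of an equivalent DFA.*
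2. *It is undecidable whether the language of a DPDA is recognised by an NFA without guessing.*

*Proof.* If $N(q)$ is finite, then all its elements occur in $q$. So if $M$ visits cell $k+1$, every DFA for $L_M$ has at least $k$ registers. A computable bound would therefore bound the space used by halting machines, which is impossible.

For the second item, consider the complement of $L_M$, for which Proposition 1 gives a DPDA. It is regular if $M$ halts. Suppose that $M$ does not halt and that an NFA without guessing, with fewer than $k$ registers, recognises the complement. It accepts $w_k(?,b)$ for an atom $b$ not in $w_k$. In an accepting run, the state after $w_k$ omits $b$ and some $a_i$. The transposition $(a_i\ b)$ fixes this state, so $w_k(?,a_i)$ is accepted too, a contradiction. ∎

The second item can also be deduced from the general result of Klin, Lasota and Toruńczyk [13] on languages that are both nondeterministic and co-nondeterministic.

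## 5 Regularity II: Decidable cases

In this section we work over equality atoms.

**Theorem 7.** *The following problems are decidable.*

1. *Given a DPDA and a number $k$, is its language recognised by a DFA with at most $k$ registers?*
2. *Given a real-time DPDA, is its language regular?*

We first separate the two possible causes of non-regularity. The next proposition is a variant of the Myhill–Nerode theorem for data languages [2, 4].

**Proposition 8.** *Let $L$ be an equivariant language over an alphabet of dimension $d$, and let $B$ be a set of $2k+d$ atoms. Then a DFA with at most $k$ registers recognises $L$ if, and only if, every residual of $L$ has a support of size at most $k$ and $L_B$ is regular. In this case $L_{B'}$ is regular for every finite $B'$.*

*Proof.* In a DFA, the residual of a word is supported by the atoms of the state it reaches. Words over $\Sigma_{B'}$ reach only the finitely many states whose atoms are in $B'$. This proves necessity and the last sentence.

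For sufficiency, we first show that every residual is in the orbit of some $u^{-1}L$ with $u\in\Sigma_B^*$. Let $K=u^{-1}L$ be of this form, and let $\sigma$ be any letter. Some permutation $\pi$ fixes $\operatorname{supp}K\subseteq B$ pointwise and maps $\sigma$ into $\Sigma_B$. Then $\pi(\sigma^{-1}K)=(u\,\pi\sigma)^{-1}L$, and the claim follows by induction on the length of words.

Next, two distinct residuals $K,K'$ supported by $B$ differ on $\Sigma_B^*$. We argue by induction on the length of a word distinguishing them. The empty word is in $\Sigma_B^*$. If the word is $\sigma v$, apply a permutation that fixes the at most $2k$ atoms of $\operatorname{supp}K\cup\operatorname{supp}K'$ and maps $\sigma$ into $\Sigma_B$. We may thus assume $\sigma\in\Sigma_B$, and the induction hypothesis applies to $\sigma^{-1}K$ and $\sigma^{-1}K'$.

Since $L_B$ is regular, it follows that the residuals form finitely many orbits. Choose representatives $K_1=L,K_2,\dots,K_n$, and an enumeration $\bar a_i$ of each $\operatorname{supp}K_i$. The states of our DFA are the pairs $(i,\pi\bar a_i)$, for all permutations $\pi$. Such a state *represents* $\pi K_i$, which is well defined because $\bar a_i$ supports $K_i$. The initial state represents $L$, and a state accepts if its residual contains the empty word.

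In each orbit of pairs (state, letter), choose one pair $(q,\sigma)$. If $q$ represents $K$, choose a state $q'$ representing $\sigma^{-1}K$. All atoms of $q'$ occur in $q$ or $\sigma$. Therefore $\delta(\pi q,\pi\sigma)=\pi q'$ is a well-defined equivariant transition function, and the resulting DFA recognises $L$. ∎

Example 1 shows that the condition on supports cannot be dropped. For real-time automata, however, its failure is visible on a finite alphabet. We prove this by pumping in the manner of Stearns [17], up to a permutation of atoms.

**Proposition 9.** *Let $L$ be recognised by a real-time DPDA. If the least supports of its residuals have unbounded size, then $L_B$ is non-regular for some finite $B$.*

*Proof.* Let $h$ exceed the number of orbits of $Q\times\Gamma\times Q\times\mathbb A^2$. Choose $u$ such that $\operatorname{supp}(u^{-1}L)$ has more than $\dim Q+h\dim\Gamma$ atoms. These atoms occur in the configuration reached by $u$. So this configuration has the form $(p,\alpha\beta)$ with $|\alpha|=h$, and some $a\in\operatorname{supp}(u^{-1}L)$ occurs in neither $p$ nor $\alpha$.

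Let $b$ be an atom not in $u$, and let $\pi=(a\ b)$. The word $\pi u$ leads to $(p,\alpha\,\pi\beta)$, and some word $v$ is accepted from exactly one of the two configurations. The two runs on $v$ make the same moves until $\alpha$ has been popped, so they do pop it.

For $0\le i<h$, let $\beta_i$ be the suffix of $\alpha\beta$ of length $|\beta|+i$. The last configuration of height $|\beta_i|+1$ in the run on $u$ has the form $(p_i,\gamma_i\beta_i)$. Let $q_i$ be the state in which the run on $v$ from $(p,\alpha\beta)$ first has stack $\beta_i$. By the choice of $h$, there are $i<j$ and a permutation $\theta$ that fixes $a,b$ and maps $(p_i,\gamma_i,q_i)$ to $(p_j,\gamma_j,q_j)$. We may choose $\theta$ to move finitely many atoms, so it has a finite order $r$.

Write $\beta_j=\mu\beta_i$ and $\alpha\beta=\alpha'\beta_j$. Both $\mu$ and $\alpha'$ are nonempty factors of $\alpha$. We have factorisations $u=u'xz$ and $v=z'yv'$ with
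$$(q_I,\bot)\xrightarrow{u'}(p_i,\gamma_i\beta_i),\qquad (p_i,\gamma_i)\xrightarrow{x}(p_j,\gamma_j\mu),$$
$$(p_j,\gamma_j)\xrightarrow{z}(p,\alpha')\xrightarrow{z'}(q_j,\varepsilon),\qquad (q_j,\mu)\xrightarrow{y}(q_i,\varepsilon),$$
where $v'$ distinguishes $(q_i,\beta_i)$ from $(q_i,\pi\beta_i)$. Put
$$X=x\,\theta(x)\cdots\theta^{r-1}(x),\qquad Y=\theta^{r-1}(y)\cdots\theta(y)\,y,\qquad \nu=\theta^{r-1}(\mu)\cdots\theta(\mu)\,\mu.$$
By equivariance, $(p_i,\gamma_i)\xrightarrow{X}(p_i,\gamma_i\nu)$ and $(q_i,\nu)\xrightarrow{Y}(q_i,\varepsilon)$.

Neither $a$ nor $b$ occurs in $p$, $\alpha'$, $\mu$ or $\nu$. Hence the words $u_n=u'X^nxz$ and $\pi u_n$ lead to
$$(p,\ \alpha'\mu\nu^n\,\beta_i)\qquad\text{and}\qquad(p,\ \alpha'\mu\nu^n\,\pi\beta_i).$$
The word $z'yY^nv'$ distinguishes these configurations. No word of length at most $n$ does, since the automaton is real-time. One finite set $B$ contains the atoms of $u_n$, $\pi u_n$ and $z'yY^nv'$ for all $n$. Thus $L_B$ has pairs of distinct residuals that agree up to arbitrarily large lengths, so it has infinitely many residuals. ∎

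*Proof of Theorem 7.* Let $L$ be the given language. Transitions create no atoms, so for every finite $B$ we can compute a classical DPDA for $L_B$. Hence membership in $L$ is decidable, and so is regularity of $L_B$, by Stearns' theorem [17]. For both problems, positive instances are semi-decidable by enumerating DFA and using Proposition 1. It remains to semi-decide the negative instances.

For the first problem, test whether $L_B$ is regular for one set $B$ of $2k+d$ atoms. If it is, then by Proposition 8 the instance is negative exactly when the least support of some residual has more than $k$ atoms. We search for a witness of this. It consists of a word $u$, distinct atoms $a_0,\dots,a_k$ of $u$, an atom $b$ not in $u$, and words $v_0,\dots,v_k$ such that, for each $i$, exactly one of $uv_i$ and $u\cdot(a_i\ b)v_i$ is in $L$.

For the second problem, Propositions 8 and 9 show that $L$ is non-regular exactly when some $L_B$ is. We test finite sets $B$ of increasing size. ∎

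## 6 Determinisability of unambiguous automata

Nondeterminism can replace the stack in the recognition of $L_M$, with a single accepting run per word. This extends the undecidability of determinisability [7, 9, 18] to unambiguous automata.

**Register automata.**

**Theorem 10.** *Over every oligomorphic structure of atoms, it is undecidable whether an unambiguous two-register NFA without guessing is equivalent to a DFA.*

*Proof.* We give such an NFA for $L_M$. It checks the labels, chooses a phase, and stores its leader $a$. It runs the forward checker on this phase and all later ones, and accepts if they all succeed and the word ends with $(?,a)$. It also rejects if a later phase has leader $a$. If $a$ is alive, the last phase led by $a$ witnesses this, and it is the only choice that leads to acceptance. ∎

**Timed automata.** We consider timed automata [1] without ε-transitions, over finite words with strictly increasing timestamps. The deterministic automaton sought may have any number of clocks and any constants.

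**Theorem 11.** *It is undecidable whether an unambiguous timed automaton with two clocks is equivalent to a deterministic timed automaton.*

*Proof.* Take the labels of $\Sigma$ as a finite alphabet. We turn a timed word into a word over $\Sigma$ with real numbers as atoms. A digit or a query with timestamp $t$ receives the atom $t-\rho$, where $\rho$ counts the non-digit letters up to and including this position. Let $L'_M$ consist of the timed words whose image is in $L_M$. Sec. 4 compares atoms only for equality, so Propositions 4 and 5 apply.

Digits of one row now carry distinct atoms. Digits of consecutive rows, also across the boundary of a phase, carry the same atom exactly when their timestamps differ by $1$. The same holds for a digit of the last row and the query.

The forward checker can therefore use a clock in place of each register. Loading an atom becomes a reset. In the next row, the stored atom is carried by the digit at which the clock equals $1$, if there is one. At that digit the clock is reset again, and later digits of the same row are known to carry other atoms. If the checker needs to keep an atom but does not find it in the next row, it fails anyway.

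The constructions of Theorems 10 and 2 now give an unambiguous two-clock automaton for $L'_M$ and, if $M$ halts, a deterministic one with $2(K+1)$ clocks.

Suppose that $M$ does not halt. Realise $w_k$ with atoms $0<a_k<\dots<a_1<1$, by placing the $\rho$th non-digit letter at time $\rho$, and a digit with atom $a$ in the following row at time $\rho+a$. After this timed word, exactly $k$ delays lead to an accepted query.

Now consider any configuration of a deterministic timed automaton with $c$ clocks and $g$ distinct constants. As the delay varies, the truth values of the guards change at no more than $cg$ points. So if finitely many delays lead to an accepted query, there are at most $cg$ of them. Taking $k>cg$ shows that the automaton does not recognise $L'_M$. ∎

## 7 Conclusions

We have shown that Stearns' theorem fails over every oligomorphic structure of atoms. Over equality atoms the failure has a single cause, namely that the number of atoms on which a residual depends cannot be bounded effectively. Regularity is decidable once such a bound is supplied, and for real-time automata none is needed.

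Several questions remain. The algorithms of Theorem 7 come without complexity bounds, and we do not know whether they extend to ordered atoms. Our reduction uses a second register to remember a parent, so the case of one register, or of one clock, is open. There each atom behaves like a finite-state token, as in the decidable sequential flow problem of Colcombet, Fijalkow and Ohlmann [8].
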